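\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=27mm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
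\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The multidimensional arcsine law without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_1,S_2,\ldots$ be a random walk in $\R^d$, and let $p_{n,k}$ be the
expected proportion of $k$-tuples among $S_1,\ldots,S_n$ whose convex hull
avoids the origin. Kabluchko, Vysotsky and Zaporozhets proved that $p_{n,k}$
equals an explicit constant $b_k$ for symmetric walks in general position.
Assuming nothing about the law of the increments, we show that this identity
holds if and only if every $S_m$ gives mass $1/2$ to every open linear
half-space, and that it holds in the limit $n\to\infty$ if and only if
Spitzer's condition is satisfied uniformly over directions. For every
non-degenerate centred walk with finite variance, lattice walks included, we
prove that $p_{n,k}/b_k=\kappa(k/n)+o(1)$ uniformly in $1\le k\le n$, with an
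explicit function $\kappa$. This gives the exact asymptotics of the
non-absorption probability in every dimension. For the simple random walk on
$\Z^d$, the largest value of $|p_{n,k}-b_k|$ has exact order $1/d$, which
yields a central limit theorem for the logarithm of the absorption time as
$d\to\infty$. Finally, we find all $(n,k,d)$ for which the law of the number
of $k$-tuples, and not only its mean, is distribution-free.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $N_n$ be the number of positive terms among the first $n$ positions of a
random walk $(S_i)$ on the line. If the increments are symmetric and have no
atoms, then $N_n$ has the discrete arcsine distribution, by a theorem of Sparre
Andersen~\cite{SA49}. Symmetry is not the real reason for the limit law:
Spitzer~\cite{Spitzer} showed that $N_n/n$ is asymptotically arcsine
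distributed precisely when
\begin{equation}\label{eq:spitzer}
\frac1n\sum_{m=1}^n\P[S_m>0]\longrightarrow\frac12 .
\end{equation}

From now on, $S_i=\xi_1+\ldots+\xi_i$, where $\xi_1,\xi_2,\ldots$ are i.i.d.\
random vectors in $\R^d$. For $1\le k\le n$ put
\[
M_{n,k}=\frac12\sum_{1\le i_1<\ldots<i_k\le n}
\ind_{\{0\notin\conv(S_{i_1},\ldots,S_{i_k})\}},
\qquad
p_{n,k}=\frac{2\,\E M_{n,k}}{\binom nk}.
\]
In particular, $p_{n,n}=\P[0\notin\conv(S_1,\ldots,S_n)]$ is the
\emph{non-absorption probability}. Kabluchko, Vysotsky and
Zaporozhets~\cite{KVZ19} extended Sparre Andersen's theorem to $\R^d$. For
i.i.d.\ increments their assumptions read:
\begin{itemize}
\item[(Sym)] \emph{Symmetry:} $\xi_1$ and $-\xi_1$ have the same law.
\item[(GP)] \emph{General position:} the law of $\xi_1$ charges no affine
hyperplane.
\end{itemize}
Their \emph{multidimensional arcsine law} states that then
\begin{equation}\label{eq:KVZ}
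p_{n,k}=b_k:=\frac{2\,(B(k,d-1)+B(k,d-3)+\ldots)}{2^kk!},\qquad 1\le k\le n,
\end{equation}
where $B(k,j)$ is the coefficient of $t^j$ in $(t+1)(t+3)\cdots(t+2k-1)$. The
case $k=n$ goes back to~\cite{KVZ17} and was reproved in~\cite{PRZ,KT}.

Without these assumptions, the results known to us concern $k=n$. For centred
walks with finite variance satisfying (GP), Vysotsky and Zaporozhets~\cite{VZ}
found the asymptotics of $p_{n,n}$ in the plane, and an upper bound for
$d\ge3$. Recently, Bolotin and Zaporozhets~\cite{BZ} expressed $p_{n,n}$, for
an arbitrary walk, as a mixture of non-absorption probabilities of independent
points. Their identity is our starting point. They evaluate the mixture for
$d=1$ and under (Sym) and (GP). Most of our work consists in controlling it
when these assumptions fail.

We first find the exact range of validity of~\eqref{eq:KVZ} and of its limiting
form. We then let $k$, and after that also $d$, grow with $n$. The last result
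answers a question from~\cite{KVZ19} about the law of $M_{n,k}$.

\subsection{Necessary and sufficient conditions for the arcsine law}
For $u\in\R^d\setminus\{0\}$ and $m\in\N$ write
\[
a_m(u)=\P[\ip{S_m}{u}>0]-\tfrac12 ,
\]
and consider the following two conditions.
\begin{itemize}
\item[(Bal)] \emph{Balance:} $a_m(u)=0$ for all $m\in\N$ and all $u\neq0$.
\item[(Sp)] \emph{Uniform Spitzer condition:}
$\displaystyle\lim_{n\to\infty}\sup_{|u|=1}
\Big|\frac1n\sum_{m=1}^na_m(u)\Big|=0$.
\end{itemize}

\begin{theorem}\label{th:iff}
Let the increments be i.i.d.\ with an arbitrary law on $\R^d$.
\begin{itemize}
\item[(a)] We have $p_{n,k}=b_k$ for all $1\le k\le n<\infty$ if and only if
\textup{(Bal)} holds.
\item[(b)] We have $\lim_{n\to\infty}p_{n,k}=b_k$ for all $k\in\N$ if and only
if \textup{(Sp)} holds.
\end{itemize}
In both parts, the assertion about $p_{n,k}$ holds for all $k$ as soon as it
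holds for $k=d$ and $k=d+1$.
\end{theorem}

Part (b) is the $d$-dimensional counterpart of~\eqref{eq:spitzer}. Part (a)
contains~\eqref{eq:KVZ}, and the next example shows that it goes beyond the
symmetric case in every dimension.

\begin{example}
We use the classical device of altering a characteristic function away from the
origin; cf.~\cite[Section~XV.2]{Feller}. Take an even density
$f_0(x)\ge c(1+|x|)^{-d-1}$ whose characteristic function $\varphi_0$ vanishes
outside the unit ball. (Convolve any even density having the latter property
with a multiple of $(1+|x|)^{-d-1}$.) Let $\psi\ne0$ be smooth, real, odd and
supported in $\{1<|t|<2\}$. For small $\eps>0$,
\[
\varphi(t)=\varphi_0(t)+i\eps\psi(t)-i\eps\psi(t/2)
\]
is the characteristic function of a non-symmetric density, because we have
added to $f_0$ a small real odd Schwartz function. The three terms have
disjoint supports, so the inversion formula gives
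\[
a_m(u)=\frac1\pi\int_0^\infty\im\big(\varphi(ru)^m\big)\frac{\dd r}{r}
=\frac{\eps^m\im(i^m)}{\pi}\int_0^\infty
\big(\psi(ru)^m-\psi(ru/2)^m\big)\frac{\dd r}r=0 .
\]
\end{example}

\subsection{Arcsine law for walks with finite variance}
When $k$ is comparable to $n$, the law of the increments remains visible in the
limit. The next theorem describes its effect over the whole range of $k$.

\begin{theorem}\label{th:var}
Let $\E\xi_1=0$ and $\E|\xi_1|^2<\infty$, and let the covariance matrix
$\Sigma$ of $\xi_1$ be invertible. With $U$ uniform on the unit sphere, put
\[
\kappa(\theta)=\E\exp\Big\{\sum_{m=1}^\infty\frac{1-(1-\theta)^m}{m}\,
a_m(\Sigma^{-1/2}U)\Big\},\qquad 0\le\theta\le1 .
\]
Then $\kappa$ is finite, positive and continuous, $\kappa(0)=1$, and
\[
\lim_{n\to\infty}\ \max_{1\le k\le n}
\Big|\frac{p_{n,k}}{b_k}-\kappa\Big(\frac kn\Big)\Big|=0 .
\]
In particular, as $n\to\infty$,
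\begin{equation}\label{eq:persist}
\P[0\notin\conv(S_1,\ldots,S_n)]\sim
\frac{\kappa(1)}{2^{d-2}(d-1)!}\,\frac{(\log n)^{d-1}}{\sqrt{\pi n}} .
\end{equation}
\end{theorem}

Thus $p_{n,k}\sim b_k$ whenever $k=o(n)$. Relation~\eqref{eq:persist} is
classical for $d=1$. It was proved in~\cite{VZ} for $d=2$ under (GP), and
in~\cite{KVZ17} for all $d$ under (Sym) and (GP), in which case $\kappa\equiv1$.

\begin{example}
Under (Sym) alone, $a_m(u)=-\frac12\P[S_m=0]$ for almost all $u$, and so
\[
\kappa(1)=\exp\Big\{-\frac12\sum_{m=1}^\infty\frac{\P[S_m=0]}m\Big\}.
\]
This applies to the simple random walk on $\Z^d$. For $d=2$ the series is the
well-known lattice integral with value $\log4-4G/\pi$, where $G$ is Catalan's
constant. Hence $p_{n,n}\sim\frac12e^{2G/\pi}(\log n)/\sqrt{\pi n}$.
\end{example}

\subsection{Arcsine law in high dimensions}
For large $d$, formula~\eqref{eq:KVZ} is approximately true for all $n$ and $k$
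at once.

\begin{theorem}\label{th:high}
There is an absolute constant $C$ such that the following holds for all $d\ge2$.
\begin{itemize}
\item[(a)] For the simple random walk on $\Z^d$,
\[
\frac1{2d}\le\sup_{1\le k\le n<\infty}|p_{n,k}-b_k|\le\frac Cd .
\]
\item[(b)] Let $\xi_1$ be as in Theorem~\ref{th:var}, with
$\rho:=\E|\Sigma^{-1/2}\xi_1|^3<\infty$, and suppose that
\begin{equation}\label{eq:anti}
\P[\xi_1\in L]\le\frac{1+\dim L}{d}\quad\text{for every affine subspace }
L\subset\R^d .
\end{equation}
Then $|p_{n,k}-b_k|\le C(\log\rho)/\sqrt d$ for all $1\le k\le n$.
\end{itemize}
\end{theorem}

Condition~\eqref{eq:anti} follows from (GP). It also holds for the simple
random walk, since the linear span of $L$ contains at most $1+\dim L$
coordinate axes. Some such condition is needed, because
$p_{1,1}=\P[\xi_1\ne0]$ while $b_1=1$. We do not know whether the rate in (b)
is optimal.

\begin{corollary}\label{cor:clt}
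Let $\tau_d=\min\{n\colon 0\in\conv(S_1,\ldots,S_n)\}$. For the simple random
walks on $\Z^d$, and for any sequence of walks as in Theorem~\ref{th:high}(b)
with $\log\rho=o(\sqrt d)$, the law of
\[
\frac{\log\tau_d-2d}{2\sqrt d}
\]
converges to the standard normal law as $d\to\infty$.
\end{corollary}

The problem of finding the size of $\tau_d$ is due to Benjamini and was studied
by Eldan~\cite{Eldan} and by Tikhomirov and Youssef~\cite{TY}. In~\cite{KVZ17}
the central limit theorem was proved under (Sym) and (GP), and a one-sided
bound was deduced for the simple random walk.

\subsection{The law of the number of $k$-tuples}
Under (Sym) and (GP) the mean of $M_{n,k}$ is distribution-free. The authors
of~\cite{KVZ19} asked whether this is true of its law, and reported simulations
pointing to a negative answer. Here is the complete answer.

\begin{theorem}\label{th:law}
Let $n\ge d+1$ and $1\le k\le n$. The law of $M_{n,k}$ is the same for all walks
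satisfying \textup{(Sym)} and \textup{(GP)} if and only if
\[
d=1,\quad\text{or}\quad k\le d,\quad\text{or}\quad k=n,\quad\text{or}\quad
n=d+2 .
\]
In all other cases there are two symmetric densities of $\xi_1$ that give
different variances of $M_{n,k}$.
\end{theorem}

In Section~\ref{sec:indep} we deduce Theorem~\ref{th:iff} from a stability
theorem for Wendel's formula. Theorems~\ref{th:var} and~\ref{th:high} are proved
in Section~\ref{sec:asympt}, and Theorem~\ref{th:law} in Section~\ref{sec:walls}.

\section{Relation to convex hulls of independent points}\label{sec:indep}

Throughout, $[n]=\{1,\ldots,n\}$, the set $\cD$ consists of the non-negative
numbers among $d-1,d-3,\ldots$, and
\[
w(x_1,\ldots,x_r)=\ind_{\{0\notin\conv(x_1,\ldots,x_r)\}} .
\]
Wendel's theorem~\cite{Wendel} concerns random vectors $Y_1,\ldots,Y_r$ in
$\R^d$, $r\ge1$, whose joint law is invariant under all sign changes and any
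$\min(r,d)$ of which are a.s.\ linearly independent. It states that
$\E w(Y_1,\ldots,Y_r)$ equals
\[
W_{r,d}:=\P[\Bin(r-1,\tfrac12)\le d-1]=2^{1-r}\sum_{j\in\cD}\binom rj .
\]
We also use the following consequence of Carath\'eodory's theorem: a boundary
point of the convex hull of finitely many points in $\R^d$ lies in the convex
hull of at most $d$ of them.

\subsection{Cycles of a random permutation}
The case $k=n$ of the next proposition is the identity of Bolotin and
Zaporozhets~\cite[Theorem~1.1]{BZ}. The passage to $k<n$ is a variant of the
reshuffling argument in~\cite[Section~3]{KVZ19}.

\begin{proposition}\label{prop:cycles}
Let $\xi_1,\ldots,\xi_n$ be exchangeable, and let $\sigma$ be an independent
uniform element of $\Sym(n)$. Let $Z_1,\ldots,Z_R$ be the sums of the $\xi_i$
over those cycles of $\sigma$ that meet $[k]$. Then
\[
p_{n,k}=\E w(Z_1,\ldots,Z_R),\qquad b_k=\E W_{R,d},
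\]
and $R$ is distributed as the number of cycles of a uniform element of
$\Sym(k)$.
\end{proposition}

\begin{proof}
For $k=n$ we recall an argument from~\cite[Section~2]{BZ}. Fix
$x_1,\ldots,x_n\in\R^d$, and let
$Q=\{t\in[0,\infty)^n\colon\sum t_i=1,\ \sum t_ix_i=0\}$. The permutations that
sort a vector $t$ are as numerous as those that fix it, so
\[
\sum_{\sigma\in\Sym(n)}\ind_{Q\cap\{t_{\sigma(1)}\ge\ldots\ge t_{\sigma(n)}\}}
=\sum_{\sigma\in\Sym(n)}\ind_{Q\cap\{t_{\sigma(i)}=t_i\text{ for all }i\}} .
\]
Apply the Euler characteristic, the linear functional that equals $1$ on the
indicator of every non-empty polytope. It shows that both sides contain equally
many non-empty polytopes. A polytope on the left is non-empty if and only if
$0$ is in the convex hull of the partial sums of
$x_{\sigma(1)},\ldots,x_{\sigma(n)}$. A polytope on the right is non-empty if
and only if $0$ is in the convex hull of the cycle sums. Put $x_i=\xi_i$ and
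take expectations.

Now let $k$ be arbitrary. For $i\in[k]$ consider the list
$i,\sigma(i),\sigma^2(i),\ldots$, stopped just before it re-enters $[k]$, and
call the point of re-entry $\sigma'(i)$. The permutation $\sigma$ is encoded by
these $k$ disjoint lists, an arbitrary $\sigma'\in\Sym(k)$, and an arbitrary
permutation of the unlisted elements. So $\sigma'$ is uniform and independent
of the lists. Every vector of list lengths with sum $j\le n$ arises from
$\frac{(n-k)!}{(n-j)!}\,k!\,(n-j)!=(n-k)!\,k!$ permutations, so this vector is
uniformly distributed. Consequently, the sums $\eta_1,\ldots,\eta_k$ of the
$\xi_i$ over the lists are exchangeable, and their partial sums have the law of
$(S_i)_{i\in I}$ for an independent uniform $k$-subset $I\subset[n]$. The sums of
the $\eta_i$ over the cycles of $\sigma'$ are $Z_1,\ldots,Z_R$. The case already
proved, applied to $\eta_1,\ldots,\eta_k$, gives the formula for $p_{n,k}$.

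Finally, $\E z^R=z(z+1)\cdots(z+k-1)/k!$. Taking $z=(1+t)/2$ gives
$\E\big[2^{-R}\binom Rj\big]=B(k,j)/(2^kk!)$, whence $\E W_{R,d}=b_k$.
\end{proof}

\subsection{Stability of Wendel's formula}
The next theorem says that Wendel's formula is nearly true if and only if all
linear half-spaces have probability close to $1/2$.

\begin{theorem}\label{th:wendel}
Let $Y_1,Y_2,\ldots$ be independent random vectors in $\R^d$.
\begin{itemize}
\item[(a)] If $|\P[\ip{Y_i}u>0]-\frac12|\le\eps$ for all $i\le r$ and $u\ne0$,
then
\[
|\E w(Y_1,\ldots,Y_r)-W_{r,d}|\le C(r,d)\,\eps .
\]
\item[(b)] If the $Y_i$ are identically distributed, then for all $m\ge d+1$
and $u\neq0$,
\[
\P[\ip{Y_1}u\ge0]^m\le W_{m,d}+\binom m{d+1}
\Big(2^{-d}-\P[0\in\Int\conv(Y_1,\ldots,Y_{d+1})]\Big).
\]
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem~\ref{th:iff} given Theorem~\ref{th:wendel}}
\label{sec:thin}
Mark each positive integer with probability $\theta\in(0,1]$, independently of
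the others and of the walk. Let $T_1<T_2<\ldots$ be the marked integers. Then
$(S_{T_j})_{j\ge1}$ is again a random walk, which we call the \emph{thinned
walk}. Put $q_0(\theta)=1$ and
\[
q_k(\theta)=\E w(S_{T_1},\ldots,S_{T_k}),\qquad
\eps_j(\theta)=\sup_{|u|=1}|\E a_{T_j}(u)| .
\]

\begin{lemma}\label{lem:taub}
\textup{(i)} Fix $k$. If $p_{n,k}=b_k$ for all $n\ge k$, then $q_k\equiv b_k$.
Moreover, $p_{n,k}\to b_k$ as $n\to\infty$ if and only if $q_k(\theta)\to b_k$
as $\theta\to0$.

\textup{(ii)} If \textup{(Sp)} holds, then $\eps_j(\theta)\to0$ as $\theta\to0$,
for every $j$. If $\eps_1(\theta)\to0$, then \textup{(Sp)} holds.
\end{lemma}

\begin{proof}
(i) Given $T_{k+1}=n+1$, the set $\{T_1,\ldots,T_k\}$ is a uniform $k$-subset of
$[n]$. Hence
\[
q_k(\theta)=\theta^{k+1}\sum_{n\ge k}(1-\theta)^{n-k}\binom nkp_{n,k}
\]
is an average of the $p_{n,k}$ whose weights escape to infinity as
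$\theta\to0$. This gives the first claim and the ``only if'' part. The ``if''
part is Karamata's Tauberian theorem~\cite[Section~XIII.5]{Feller}, which
applies because $\binom nkp_{n,k}=2\E M_{n,k}$ is non-decreasing in $n$.

(ii) Take any $\theta_l\to0$ and any unit vectors $u_l$, and put
$f_l(t)=a_{\lceil t/\theta_l\rceil}(u_l)$ for $t>0$. Then $|f_l|\le\frac12$. For
fixed $c>0$ and marking probability $c\theta_l$, Scheff\'e's lemma gives
\[
\E a_{T_j}(u_l)=\int_0^\infty f_l(t)\,\frac{c^jt^{j-1}e^{-ct}}{(j-1)!}\,\dd t
+o(1).
\]
Under (Sp), $\int f_lg\to0$ for all $g=\ind_{(0,x)}$. If $\eps_1(\theta)\to0$,
then $\int f_lg\to0$ for all $g(t)=e^{-ct}$. Each of these families spans a dense
subspace of $L^1(0,\infty)$, so in either case $\int f_lg\to0$ for all
$g\in L^1(0,\infty)$. For the first claim let $g$ be a gamma density. For the
second take $\theta_l=1/l$ and $g=\ind_{(0,1)}$.
\end{proof}

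\begin{proof}[Proof of Theorem~\ref{th:iff}]
\emph{Sufficiency.} Given $\sigma$, the cycle sums in
Proposition~\ref{prop:cycles} are independent, and each is distributed as some
$S_m$. Under (Bal), Theorem~\ref{th:wendel}(a) with $\eps=0$ therefore gives
$p_{n,k}=\E W_{R,d}=b_k$. The same argument for the first $k$ steps of the
thinned walk gives
\[
|q_k(\theta)-b_k|\le C(k,d)\max_{j\le k}\eps_j(\theta).
\]
By Lemma~\ref{lem:taub}, condition (Sp) implies $p_{n,k}\to b_k$.

\emph{Necessity.} Suppose that $p_{n,k}\to b_k$ for $k=d$ and $k=d+1$. From
$b_k=\E W_{R,d}$ we have $b_d=1$ and $1-b_{d+1}=2^{-d}/(d+1)!$. Let
$Y_1,Y_2,\ldots$ be the increments of the thinned walk, and put
$\delta(\theta)=\P[0\in\conv(Y_1,\ldots,Y_d)]$. Apply
Proposition~\ref{prop:cycles} to the thinned walk with $n=k=d$. The contribution
of the identity permutation shows that
\[
\delta(\theta)\le d!\,(1-q_d(\theta)).
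\]

Next apply it with $n=k=d+1$. Thinning once more, with probability $1/2$, shows
that the first step of the walk thinned with probability $\theta/2$ has the law
$\sum_{j\ge1}2^{-j}\P[S_{T_j}\in\cdot\,]$. So the law of $S_{T_j}$ is at most
$2^j$ times this law. A permutation other than the identity has at most $d$
cycles, of total length $d+1$. Hence its cycle sums absorb the origin with
probability at most $2^{d+1}\delta(\theta/2)$. Also, the origin is on the boundary
of $\conv(Y_1,\ldots,Y_{d+1})$ with probability at most $(d+1)\delta(\theta)$.
Therefore
\begin{multline}\label{eq:lower}
\P[0\in\Int\conv(Y_1,\ldots,Y_{d+1})]\\
\ge(d+1)!\,\big(1-q_{d+1}(\theta)-2^{d+1}\delta(\theta/2)\big)
-(d+1)\delta(\theta).
\end{multline}
By Lemma~\ref{lem:taub}(i), the right-hand side tends to $2^{-d}$ as
$\theta\to0$. Theorem~\ref{th:wendel}(b) yields
\[
\limsup_{\theta\to0}\ \sup_{|u|=1}\P[\ip{Y_1}u\ge0]\le W_{m,d}^{1/m},
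\qquad m\ge d+1 .
\]
The bound tends to $1/2$ as $m\to\infty$. Using it for $u$ and for $-u$, we get
$\eps_1(\theta)\to0$, and (Sp) follows.

If $p_{n,k}=b_k$ for $k\in\{d,d+1\}$ and all $n\ge k$, then the right-hand side
of~\eqref{eq:lower} equals $2^{-d}$ for every $\theta$. The same argument gives
$\eps_1\equiv0$. Thus $\sum_m(1-\theta)^{m-1}a_m(u)=0$ for all $\theta\in(0,1]$,
which is (Bal).
\end{proof}

\subsection{Proof of Theorem~\ref{th:wendel}}
For part (a) we use the conic Gauss--Bonnet formula, which Petrov,
Randon-Furling and Zaporozhets~\cite{PRZ} applied to symmetric walks. It states
that a polyhedral cone $\Gamma\subset\R^d$ other than a linear subspace satisfies
\begin{equation}\label{eq:GB}
2\sum_{F\colon\dim F\in\cD}\alpha(F)\,\gamma(F,\Gamma)=1;
\end{equation}
see~\cite[Section~6.5]{SW}. Here $F$ runs over faces of $\Gamma$. The number
$\alpha(F)$ is the fraction of the linear span of $F$ occupied by $F$, with
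$\alpha(\{0\})=1$. The external angle $\gamma(F,\Gamma)$ is the probability that
a uniform unit vector $u\in F^\perp$ satisfies $\ip yu\ge0$ for all $y\in\Gamma$.

We need a version that tolerates degenerate configurations. For a family
$x_J=(x_i)_{i\in J}$ of at most $d-1$ vectors, put $\alpha(x_J)=\alpha(\pos x_J)$
if the family is linearly independent and $\alpha(x_J)=0$ otherwise. Here $\pos$
is the positive hull, and $\pos\varnothing=\{0\}$. Let $\varsigma_{x_J}$ be the
uniform law on the unit sphere of $x_J^\perp$. Define
\[
H_u^-=\{y\colon\ip yu>0\},\qquad H_u^+=\{y\ne0\colon\ip yu\ge0\},
\]
\[
w_\pm(x_1,\ldots,x_r)=2\sum_{J\subset[r],\ |J|\in\cD}\alpha(x_J)
\int\prod_{i\notin J}\ind_{\{x_i\in H_u^\pm\}}\,\varsigma_{x_J}(\dd u).
\]

\begin{lemma}\label{lem:sandwich}
For all $r\ge1$ we have $w_-\le w\le w_+$ on $(\R^d)^r$.
\end{lemma}

\begin{proof}
Suppose that the term of $w_-$ indexed by $J$ is non-zero. Then $x_J$ is linearly
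independent, and some $u\perp x_J$ has $\ip{x_i}u>0$ for all $i\notin J$. A
vanishing convex combination would have to be supported by $J$, which is
impossible. This settles the case $w=0$.

Let $w=1$. Then all $x_i$ are non-zero and~\eqref{eq:GB} applies to
$\Gamma=\pos(x_1,\ldots,x_r)$. For $J$ and $u$ as above,
$F=\pos x_J=\Gamma\cap u^\perp$ is a face, it determines
$J=\{i\colon x_i\in F\}$, and the integral in $w_-$ is at most
$\gamma(F,\Gamma)$. Hence $w_-\le1$. On the other hand, by Carath\'eodory's
theorem every face $F$ is covered by the cones $\pos x_J$, where $x_J\subset F$
is a basis of the span of $F$. For such $J$ the integral in $w_+$ equals
$\gamma(F,\Gamma)$. Hence $w_+\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wendel}(a)]
Since $H_u^-\subset H_u^+\subset\R^d\setminus H^-_{-u}$, both probabilities
$\P[Y_i\in H_u^\pm]$ are within $\eps$ of $1/2$. By Lemma~\ref{lem:sandwich} and
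independence, every non-empty $I\subset[r]$ satisfies
\begin{equation}\label{eq:recursion}
\E w(Y_I)=2^{1-|I|}\sum_{J\subset I,\ |J|\in\cD}2^{|J|}\,\E\alpha(Y_J)+O(\eps),
\end{equation}
with constants depending only on $r$ and $d$.

We claim that $2^{|I|}\E\alpha(Y_I)=1+O(\eps)$ whenever $|I|\in\cD$. This is clear
for $I=\varnothing$. Otherwise, note that each $Y_i$ gives mass at most $2\eps$ to
any linear hyperplane. So $Y_I$ is linearly independent with probability
$1-O(\eps)$, and the left-hand side of~\eqref{eq:recursion} is $1-O(\eps)$. The
sum on the right has exactly $2^{|I|-1}$ terms, one of which has $J=I$. The claim
follows by induction on $|I|$. Now take $I=[r]$ in~\eqref{eq:recursion}.
\end{proof}

Part (b) rests on the continuous upper bound theorem of Wagner and
Welzl~\cite{WW}. The measure $\eta$ below is, up to normalization, their
$h$-function, and~\eqref{eq:CUBT} is their inequality. We include a short proof.

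\begin{proof}[Proof of Theorem~\ref{th:wendel}(b)]
Suppose first that the law $\mu$ of $Y_1$ has a density. Lift the points to i.i.d.\
points $(Y_i,t_i)\in\R^d\times\R$ having a density. Given the first $d+1$ lifted
points, let $V$ be the conditional probability that a further one lies above the
hyperplane through them. Define a measure on $[0,1]$ by
\[
\eta(\dd y)=\P[0\in\conv(Y_1,\ldots,Y_{d+1}),\ V\in\dd y].
\]
The lower facets of the convex hull of $m$ lifted points project to a
triangulation of $\conv(Y_1,\ldots,Y_m)$. If this set contains the origin, then
a.s.\ exactly one simplex of the triangulation does. Hence
\begin{equation}\label{eq:moments}
\P[0\in\conv(Y_1,\ldots,Y_m)]=\binom m{d+1}\int y^{m-d-1}\,\eta(\dd y),
\qquad m\ge d+1 .
\end{equation}
Moments determine $\eta$, so it does not depend on the lifting. For
$g(y)=(d+1)\min(y,1-y)^d$, splitting the integral at $1/2$ gives
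\begin{equation}\label{eq:g}
\begin{split}
\binom m{d+1}\int_0^1y^{m-d-1}g(y)\,\dd y
&=2^{-m}\binom{m-1}d+\P[\Bin(m,\tfrac12)\ge d+1]\\
&=1-W_{m,d}.
\end{split}
\end{equation}
By Wendel's theorem, $\eta$ has density $g$ whenever $\mu$ is symmetric.

For general $\mu$, lift its symmetrization by taking $(Y_i,t_i)$ or
$(-Y_i,t_i+L)$ with probability $1/2$ each. With probability $2^{-d-1}$ the first
$d+1$ points are all of the first kind. On this event, the probability of lying
above their hyperplane tends to $V/2$ as $L\to-\infty$ and to $(1+V)/2$ as
$L\to+\infty$. So the images of $2^{-d-1}\eta$ under $y\mapsto y/2$ and under
$y\mapsto(1+y)/2$ are both dominated by $g(y)\,\dd y$. This means that $\eta$ is
dominated by $(d+1)y^d\,\dd y$ and by $(d+1)(1-y)^d\,\dd y$, that is,
\begin{equation}\label{eq:CUBT}
\eta(\dd y)\le g(y)\,\dd y .
\end{equation}
Subtract~\eqref{eq:moments} from~\eqref{eq:g} and use $y^{m-d-1}\le1$ to get
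\begin{equation}\label{eq:deficit}
\E w(Y_1,\ldots,Y_m)-W_{m,d}\le\binom m{d+1}
\big(2^{-d}-\P[0\in\conv(Y_1,\ldots,Y_{d+1})]\big).
\end{equation}

Finally, let $\mu$ be arbitrary. Apply~\eqref{eq:deficit} to the points
$Y_i+s\zeta_i$, where $s>0$ and the $\zeta_i$ are i.i.d., independent of the
$Y_i$, with a density concentrated on $H_u^-$. The first $m$ of these points all
lie in $H_u^-$ with probability at least $\P[\ip{Y_1}u\ge0]^m$. If
$0\in\Int\conv(Y_1,\ldots,Y_{d+1})$, then the perturbed simplex contains the
origin for all small $s$. Let $s\to0$ and use Fatou's lemma.
\end{proof}

\section{Proofs of the asymptotic results}\label{sec:asympt}

The numbers $p_{n,k}$ do not change under invertible linear maps, so in this
section we assume that $\Sigma$ is the identity matrix.

\subsection{Proof of Theorem~\ref{th:var}}
For a single direction the next lemma is due to Ros\'en~\cite{Rosen}, whose
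Fourier method we follow. Estimates uniform in the direction are also used
in~\cite{VZ}.

\begin{lemma}\label{lem:rosen}
We have $A:=\sum_{m\ge1}m^{-1}\sup_{|u|=1}|a_m(u)|<\infty$.
\end{lemma}

\begin{proof}
Let $\varphi_u(t)=\E e^{it\ip{\xi_1}u}$, where $|u|=1$. By Taylor's formula in
$\R^d$, there is $\delta>0$ such that $|\varphi_u(t)|\le e^{-t^2/4}$ for
$|t|\le\delta$ and all $u$. Below, $C$ does not depend on $u$ or $m$. Esseen's
concentration inequality gives
\[
\P[|\ip{S_m}u|\le x]\le C(1+x)\int_{-\delta}^\delta|\varphi_u(t)|^m\,\dd t
\le\frac{C(1+x)}{\sqrt m},\qquad x\ge0 .
\]
Let $\zeta$ be an independent random variable with density proportional to
$(\sin(\delta x/4)/x)^4$. Then $\E|\zeta|<\infty$, and the characteristic function
of $\zeta$ is real and vanishes outside $[-\delta,\delta]$. Adding $\zeta$ to
$\ip{S_m}u$ changes the probability of being positive by at most
$\P[|\ip{S_m}u|\le|\zeta|]\le C/\sqrt m$. By the inversion formula,
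\[
|a_m(u)|\le\frac C{\sqrt m}
+\int_0^\delta\big|\im\big(\varphi_u(t)^m\big)\big|\,\frac{\dd t}t .
\]
The function $h(y)=y-\sin y$ is odd and increasing, so $\E\xi_1=0$ implies
$|\im\varphi_u(t)|\le\E h(t|\xi_1|)$. Since $|\im(z^m)|\le m|z|^{m-1}|\im z|$,
\[
A\le C+\int_0^\delta\frac{\E h(t|\xi_1|)}{1-e^{-t^2/4}}\,\frac{\dd t}t
\le C+C\,\E|\xi_1|^2\int_0^\infty\frac{h(y)}{y^3}\,\dd y<\infty .\qedhere
\]
\end{proof}

The lemma gives the stated properties of $\kappa$. By Kronecker's lemma it also
gives (Sp). Put $c_d=2^{2-d}/(d-1)!$, and recall $q_k(\theta)$ from
Section~\ref{sec:thin}.

\begin{lemma}\label{lem:gf}
Let $\theta_0\in[0,1]$. As $s\uparrow1$ and $\theta\to\theta_0$ simultaneously,
with $\theta\in(0,1]$,
\[
Q_\theta(s):=\sum_{k=0}^\infty q_k(\theta)s^k\sim
\frac{c_d\,\kappa(\theta_0)}{\sqrt{1-s}}\Big(\log\frac1{1-s}\Big)^{d-1}.
\]
\end{lemma}

\begin{proof}
Since $\frac1j\P[T_j=m]=\frac1m\binom mj\theta^j(1-\theta)^{m-j}$, we have
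\[
\nu:=\sum_{j\ge1}\frac{s^j}j\,\P[S_{T_j}\in\cdot\,]
=\sum_{m\ge1}\frac{\omega_m}m\,\P[S_m\in\cdot\,],
\qquad \omega_m=(1-\theta+\theta s)^m-(1-\theta)^m .
\]
The measure $\nu$ has total mass $\lambda=\log\frac1{1-s}$. Also,
$0\le\omega_m\le1$ and $\omega_m\to1-(1-\theta_0)^m$.

The cycle lengths of a uniform element of $\Sym(k)$, listed in random order,
equal a given composition $(j_1,\ldots,j_r)$ of $k$ with probability
$1/(r!\,j_1\cdots j_r)$. As in~\cite[Theorem~1.2]{BZ},
Proposition~\ref{prop:cycles} for the thinned walk thus gives
\[
Q_\theta(s)=1+\sum_{r\ge1}\frac1{r!}\int w\,\dd\nu^{\otimes r}.
\]
Replace $w$ by $w_\pm$ and sum over the number of indices outside $J$. By
Lemma~\ref{lem:sandwich} we get $Q^--1\le Q_\theta(s)\le Q^++1$, where
\[
Q^\pm=2\sum_{j\in\cD}\frac1{j!}\int\alpha(x)\int e^{\nu(H_u^\pm)}\,
\varsigma_x(\dd u)\,\nu^{\otimes j}(\dd x).
\]
Put $a_m^\pm(u)=\P[S_m\in H_u^\pm]-\frac12$, so that
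$a_m(u)=a_m^-(u)\le a_m^+(u)\le-a_m(-u)$. Then
\[
\nu(H_u^\pm)=\frac\lambda2+\phi^\pm(u),\qquad
\phi^\pm(u)=\sum_{m\ge1}\frac{\omega_m}m\,a_m^\pm(u),\qquad|\phi^\pm|\le A .
\]
The terms with $j<d-1$ are therefore negligible, and
\begin{equation}\label{eq:main-term}
Q^\pm=\frac{2e^{\lambda/2}\lambda^{d-1}}{(d-1)!}
\Big(\E\big[\alpha(X)e^{\phi^\pm(V)}\big]+o(1)\Big),
\end{equation}
where $X$ consists of $d-1$ independent points with law $\nu/\lambda$, and $V$ has
conditional law $\varsigma_X$.

For each fixed $m$, the weight $\omega_m/(m\lambda)$ tends to $0$. By the central
limit theorem, the directions of the points of $X$ converge in law to those of a
family $X^*$ of $d-1$ independent standard Gaussian vectors. Both $\alpha(x)$ and
$\varsigma_x$ depend only on directions and are continuous at linearly
independent $x$. So $(\alpha(X),V)$ converges in law to $(\alpha(X^*),U)$, where
$U$ has conditional law $\varsigma_{X^*}$. By rotation invariance, $U$ is uniform
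and independent of $\alpha(X^*)$. By invariance under sign changes,
$\E\alpha(X^*)=2^{1-d}$.

The function $a_m^-$ is lower semicontinuous and $a_m^+$ is upper semicontinuous.
By Fubini's theorem, almost every unit vector $u$ satisfies $a_m^-(u)=a_m^+(u)$
for all $m$. At such $u$ all these functions are continuous. By
Lemma~\ref{lem:rosen} and dominated convergence,
\[
\phi^\pm(v)\to\sum_{m\ge1}\frac{1-(1-\theta_0)^m}m\,a_m(u)
\quad\text{as }(v,s,\theta)\to(u,1,\theta_0).
\]
By the extended continuous mapping theorem, the expectation
in~\eqref{eq:main-term} tends to $2^{1-d}\kappa(\theta_0)$ for both signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:var}]
Let $k\to\infty$ and $\theta\to\theta_0$ along a sequence. The functions
\[
x\mapsto\sqrt k\,(\log k)^{1-d}\,q_{\lfloor xk\rfloor}(\theta),\qquad x>0,
\]
are non-increasing. Their Laplace transforms at $t>0$ are
\[
\sqrt k\,(\log k)^{1-d}\,\frac{1-e^{-t/k}}t\,Q_\theta(e^{-t/k})
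\longrightarrow\frac{c_d\,\kappa(\theta_0)}{\sqrt t},
\]
by Lemma~\ref{lem:gf}. The continuity theorem~\cite[Section~XIII.1]{Feller} shows
that their integrals over bounded intervals converge to those of
$c_d\kappa(\theta_0)/\sqrt{\pi x}$. By monotonicity they converge pointwise:
\begin{equation}\label{eq:q-asympt}
q_{\lfloor xk\rfloor}(\theta)\sim
c_d\,\kappa(\theta_0)\frac{(\log k)^{d-1}}{\sqrt{\pi xk}},\qquad x>0 .
\end{equation}

Now let $k\to\infty$ and $k/n\to\theta_0$. Fix $0<\eps<1/2$, and put
\[
\theta_-=(1-\eps)k/n,\qquad\theta_+=\min\{1,(1+\eps)k/n\}.
\]
Consider the set of marked integers in $[n]$. Outside an event of probability
$O(e^{-ck})$, where $c=c(\eps)>0$, its size lies in $[(1-2\eps)k,k]$ for
$\theta=\theta_-$, and in $[k,(1+2\eps)k]$ for $\theta=\theta_+$. Given its size,
this set is uniform. Adding points can only decrease $w$, so
\[
q_{\lfloor(1+2\eps)k\rfloor}(\theta_+)-O(e^{-ck})\le p_{n,k}\le
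q_{\lfloor(1-2\eps)k\rfloor}(\theta_-)+O(e^{-ck}).
\]
Apply~\eqref{eq:q-asympt} to both sides and let $\eps\to0$. Since $\kappa$ is
continuous,
\[
p_{n,k}\sim c_d\,\kappa(\theta_0)\frac{(\log k)^{d-1}}{\sqrt{\pi k}} .
\]
This contains~\eqref{eq:persist}. Applied to a Gaussian walk, it gives
$b_k\sim c_d(\log k)^{d-1}/\sqrt{\pi k}$. Hence
$p_{n,k}/b_k-\kappa(k/n)\to0$ along our sequence. The same is true if $k$ is fixed
and $n\to\infty$, by Theorem~\ref{th:iff}(b). Every sequence of pairs $(n,k)$ with
$n\to\infty$ has a subsequence of one of these two types, so the convergence is
uniform.
\end{proof}

\subsection{Proof of Theorem~\ref{th:high}}
We use Bentkus' inequality~\cite{Bentkus}: for every convex Borel set
$K\subset\R^d$, the probability $\P[S_m/\sqrt m\in K]$ differs from the standard
Gaussian measure of $K$ by at most $Cd^{1/4}\rho/\sqrt m$. Here and below, $C$
denotes absolute constants. Note that $\rho\ge d^{3/2}$, with equality for the
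simple random walk.

\begin{proof}[Proof of Theorem~\ref{th:high}]
Put $\ell=\lceil\rho^2d^{5/2}\rceil$, so that $1+\log\ell\le C\log\rho$. Among the
$R$ cycles in Proposition~\ref{prop:cycles}, let $K_j$ be the number of those of
length at most $j$. Call a cycle \emph{short} if its length is at most $\ell$, and
\emph{long} otherwise. In a uniform permutation, the expected number of ordered
$i$-tuples of distinct cycles of lengths $m_1,\ldots,m_i$ is at most
$1/(m_1\cdots m_i)$. Hence
\begin{equation}\label{eq:K}
\E K_j^{\,i}\le C(1+\log j)^i,\qquad i=1,2,3 .
\end{equation}

If all arguments of $w$ but one are fixed, the values of the remaining one for
which $w=0$ form a convex cone. Given $\sigma$, we may therefore replace the long
cycle sums, one at a time, by independent standard Gaussian vectors. This changes
$\E w(Z_1,\ldots,Z_R)$ by at most
\[
Cd^{1/4}\rho\sum_{m>\ell}m^{-3/2}\le C/d .
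\]
Let $\tilde w$ be the value of $w$ after the replacement, and let $\mathcal E$ be
the event that the short cycle sums are linearly independent. To estimate
$\P[\mathcal E^c]$, we expose these sums in order of increasing cycle length and
bound the probability that one of them falls into the span of its predecessors.

\emph{Part (b).} By~\eqref{eq:anti}, $\P[S_m\in L]\le(1+\dim L)/d$ for every
linear subspace $L$ and every $m\ge1$. So $\P[\mathcal E^c]\le\E K_\ell^2/d$.
Condition on $\sigma$ and on the short sums, assume that $\mathcal E$ occurs, and
write $h=K_\ell$. We claim that the conditional mean of $\tilde w$ is within
$h\sqrt{2/d}$ of $W_{R,d}$. If $R\le d$, both equal $1$. If $h>d/2$, the bound
exceeds $1$. In the remaining case both lie in the interval
\[
[\,W_{R-h,d-h},\ W_{R-h,d}\,].
\]
For $W_{R,d}$ this is clear from its binomial form. For the conditional mean,
discarding the short sums gives the upper bound, and projecting along their span
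gives the lower bound. The length of the interval is a sum of $h$ atoms of
$\Bin(R-h-1,\frac12)$, where $R-h-1\ge d/2$. This proves the claim. Hence
\[
|p_{n,k}-b_k|\le\frac Cd+\frac{\E K_\ell^2}d+\sqrt{\frac2d}\,\E K_\ell
\le C\Big(\frac{\log\rho}{\sqrt d}+\frac{\log^2\rho}d\Big).
\]
This implies (b), since the left-hand side is at most $1$.

\emph{Part (a).} The lower bound follows from $p_{2,2}=1-\frac1{2d}$ and $b_2=1$.
For the upper bound, note that given $\sigma$ and $\mathcal E$, the modified family
satisfies the assumptions of Wendel's theorem. Hence
\[
|p_{n,k}-b_k|\le C/d+\P[\mathcal E^c].
\]
We claim that every linear subspace $L$ of dimension $h$ satisfies
\begin{equation}\label{eq:four}
\P[S_m\in L]\le\frac{6h^2+4}{d^2},\qquad m\ge4 .
\end{equation}
We may assume that $h\le d/2$. Choose $d'=d-h$ coordinate axes that span a
complement of $L$. With probability at least $1-6(h/d)^2$, at least three of the
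first four steps go along these axes. Condition on which steps do so, select three
of them, and condition on the values of all other steps. Then $S_m\in L$
prescribes the sum of the three selected steps. In $\Z^{d'}$, at most $6d'$ of the
$(2d')^3$ paths of length three end at a given point, and
$6d'/(2d')^3\le4/d^2$. This proves~\eqref{eq:four}. Using~\eqref{eq:anti} for
cycles of length at most $3$ and~\eqref{eq:four} for the others, we get
from~\eqref{eq:K}
\[
\P[\mathcal E^c]\le\frac{\E K_3^2}d+\frac{10\,\E K_\ell^3}{d^2}
\le\frac Cd+\frac{C\log^3d}{d^2}\le\frac Cd .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
By Theorem~\ref{th:high}, $\P[\tau_d>n]=b_n+o(1)$ uniformly in $n$. For $k=n$, the
variable $R-1$ is distributed as a sum of independent Bernoulli variables with
means $1/m$, $2\le m\le n$. So $b_n=\E W_{R,d}$ is the probability that a sum of
independent Bernoulli variables with means $1/(2m)$, $2\le m\le n$, is at most
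$d-1$; this representation appears in~\cite{KT}. The sum has mean and variance
$\frac12\log n+O(1)$. For $n=\lfloor e^{2d+2x\sqrt d}\rfloor$, the central limit
theorem gives $b_n\to1-\Phi(x)$, where $\Phi$ is the standard normal distribution
function.
\end{proof}

\section{Proof of Theorem~\ref{th:law} by crossing two walls}\label{sec:walls}

\subsection{The distribution-free cases}
For $d=1$, the variable $M_{n,k}$ is a.s.\ a function of $N_n$, which has the
discrete arcsine law. For $k\le d$ it is a.s.\ constant. In the two remaining cases
it takes two fixed values, so its law is determined by~\eqref{eq:KVZ}. This is
clear for $k=n$. Let $n=d+2$ and $k=d+1$, and suppose that
$0\in\conv(S_1,\ldots,S_n)$. Almost surely, the solutions of $\sum t_iS_i=0$,
$\sum t_i=1$ form a line on which no two coordinates vanish simultaneously. Its
non-negative part is then a non-degenerate segment. Exactly two $k$-tuples absorb
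the origin, one for each endpoint.

\subsection{A configuration with exactly two degeneracies}
From now on, $d\ge2$, $n\ge d+3$ and $d+1\le k\le n-1$. Kabluchko and
Tarasov~\cite{KT} prove distribution-freeness by showing that a count is unchanged
when the increments cross a single wall of degenerate configurations. We examine
the second moment near the intersection of two walls.

Let $\mathcal G$ be the group of signed permutations, acting on $\R^n$ and on
$(\R^d)^n$. For $x\in(\R^d)^n$, let $s_i(x)=x_1+\ldots+x_i$, and let $f(x)$ be the
number of $k$-subsets $I\subset[n]$ with $0\in\conv(s_i(x)\colon i\in I)$. Put
\[
F(x)=\sum_{g\in\mathcal G}f(gx)^2 .
\]
Call $x$ \emph{regular} if, for every $g\in\mathcal G$, any $d$ partial sums of
$gx$ are linearly independent. Regular points form an open dense set on which $F$
is locally constant. We shall show that $F$ is not constant there.

Let $\Ker x=\{\gamma\in\R^n\colon\sum\gamma_ix_i=0\}$. The \emph{rank} of
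$\gamma\in\R^n$ is the number of distinct non-zero values among
$|\gamma_1|,\ldots,|\gamma_n|$. With $\gamma_{n+1}=0$ we have
\begin{equation}\label{eq:abel}
\sum_i\gamma_ix_i=\sum_i(\gamma_i-\gamma_{i+1})s_i(x).
\end{equation}
So a linear relation among $j$ partial sums of $gx$ gives a vector of rank at most
$j$ in $\Ker(gx)=g\Ker x$. As in~\cite{KVZ19}, relations with non-negative
coefficients correspond to vectors in the Weyl chamber
$\mathcal C=\{\gamma_1\ge\ldots\ge\gamma_n\ge0\}$. Every $\mathcal G$-orbit meets
$\mathcal C$ in exactly one point.

Regard $\R^{d+2}$ as the span of the first $d+2$ coordinate vectors of $\R^n$. Its
subspaces
\[
X=\{\gamma_{d+1}=\gamma_{d+2}=0\},\qquad X'=\{\gamma_{d-1}=\gamma_d=\gamma_{d+1}\}
\]
have dimension $d$, and $X+X'=\R^{d+2}$. Choose $\beta\in X\cap\mathcal C$ and
$\beta'\in X'\cap\mathcal C$ whose $2d$ free coordinates are algebraically
independent over $\mathbb Q$. Both vectors have rank $d$. Choose
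$x_1^\circ,\ldots,x_{d+2}^\circ\in\R^d$ whose space of linear relations is spanned
by $\beta$ and $\beta'$.

\begin{lemma}\label{lem:two}
For almost every choice of $x^\circ_{d+3},\ldots,x_n^\circ$, every vector of rank at
most $d$ in $\Ker x^\circ$ is a multiple of $\beta$ or of $\beta'$.
\end{lemma}

\begin{proof}
Suppose that $a\beta+a'\beta'$, with $aa'\ne0$, has rank at most $d$. Then it is
annihilated by a surjective rational linear map $P\colon\R^{d+2}\to\R^2$, and so
$\det(P\beta,P\beta')=0$. By algebraic independence, $\det(Py,Py')=0$ for all
$y\in X$ and $y'\in X'$. Since $PX+PX'=\R^2$, one of these two images is zero, say
$PX$. But then $P\beta'=0$, so $PX'$ is zero as well, a contradiction.

It remains to exclude vectors outside $\R^{d+2}$. Such a vector of rank $j\le d$ is
a combination of $j$ non-zero vectors from $\{0,\pm1\}^n$ with disjoint supports,
not all lying in $\R^{d+2}$. Fix one of these finitely many families, and consider
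its image under $v\mapsto\sum v_ix_i^\circ$. At most $d-1$ members lie in
$\R^{d+2}$. Their images are linearly independent by the first paragraph. The images
of the other members can be prescribed arbitrarily by choosing
$x^\circ_{d+3},\ldots,x_n^\circ$. Hence all $j$ images are linearly independent
outside a proper algebraic set of choices.
\end{proof}

Put $J=\{1,\ldots,d\}$ and $J'=\{1,\ldots,d-2\}\cup\{d+1,d+2\}$. By the lemma, any
$d-1$ partial sums of any $gx^\circ$ are linearly independent. By~\eqref{eq:abel},
the points $s_i(x^\circ)$, $i\in J$, satisfy a linear relation with positive
coefficients. They span a hyperplane $u^\perp$. The same holds for $J'$, with a
hyperplane $u'^\perp$. Choose $z\in\R^d$ and the signs of $u,u'$ so that $\ip zu>0$
and $\ip z{u'}>0$. For $i\ge d+3$ we fix $x_i^\circ$ as in Lemma~\ref{lem:two} and
such that
\begin{equation}\label{eq:tail}
|x_i^\circ-\Lambda2^iz|\le1,
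\end{equation}
where $\Lambda$ is a sufficiently large number.

\subsection{The second moment is not distribution-free}
Let $\mathcal H$ and $\mathcal H'$ be the stabilizers of $\beta$ and $\beta'$ in
$\mathcal G$. The group $\mathcal H$ consists of the signed permutations of the
coordinates $d+1,\ldots,n$. The group $\mathcal H'$ is generated by the permutations
of $d-1,d,d+1$ and by the group $\mathcal H_0$ of signed permutations of
$d+3,\ldots,n$. Hence
\begin{equation}\label{eq:groups}
(\pm\mathcal H)\cap(\pm\mathcal H')=\pm\mathcal H_0 .
\end{equation}
Elements of $\mathcal H$ preserve the partial sums indexed by $J$, and elements of
$\mathcal H'$ preserve those indexed by $J'$.

If $g\in\mathcal H$ and $i\notin J$, then $s_i(gx^\circ)\notin u^\perp$. Otherwise
$d+1$ partial sums would lie in $u^\perp$. Their $d$-subsets would give $d+1\ge3$
pairwise non-proportional relations, contrary to Lemma~\ref{lem:two}. Let $m_g$ be
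the number of $i$ with $\ip{s_i(gx^\circ)}u>0$. The same applies to
$g\in\mathcal H'$ and $u'$, and defines $m_g'$.

For $x$ near $x^\circ$, let $u(x)$ be a normal to the span of
$s_1(x),\ldots,s_{d-1}(x)$, depending continuously on $x$, with $u(x^\circ)=u$. Let
$\eps(x)$ be the indicator of $\ip{s_d(x)}{u(x)}<0$. Define $\eps'(x)$ in the same
way from $J'$ and $u'$, with $s_{d+2}$ in the role of $s_d$. Moving $s_d$ and
$s_{d+2}$ separately shows that all four values of $(\eps,\eps')$ occur at regular
points arbitrarily close to $x^\circ$. Put
\[
\chi(m)=\binom m{k-d}-\binom{n-d-m}{k-d}.
\]

\begin{lemma}\label{lem:jump}
There are constants $c_g$ such that, for all regular $x$ near $x^\circ$ and all
$g\in\mathcal G$,
\[
f(gx)=c_g+\eps(x)\Delta_g+\eps'(x)\Delta_g' .
\]
Here $\Delta_{\pm g}=\chi(m_g)$ for $g\in\mathcal H$, and $\Delta_g=0$ for
$g\notin\pm\mathcal H$. The numbers $\Delta'_g$ are defined likewise from
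$\mathcal H'$ and $m_g'$.
\end{lemma}

\begin{proof}
The contribution of a $k$-set $I$ to $f(gx)$ is constant near $x^\circ$, unless the
origin is on the boundary of $\conv(s_i(gx^\circ)\colon i\in I)$. In that case it is a
convex combination of at most $d$ of these points. By Lemma~\ref{lem:two}, the
corresponding vector of $\mathcal C$ is a multiple of $g\beta$ or of $g\beta'$.

In the first case $g\beta=\pm\beta$, so $g\in\pm\mathcal H$ and $J\subset I$. The
supporting hyperplane at the origin must be $u^\perp$, so the points indexed by
$I\setminus J$ lie strictly on one side of it. The second case is analogous. The
two cases exclude each other, because in the first one every vanishing convex
combination has support $J$.

Since $f(-x)=f(x)$, it is enough to consider $g\in\mathcal H$ and $I\supset J$.
Write $s_i=s_i(gx)$, and suppose that the points indexed by $I\setminus J$ are on
the positive side. If $\eps(x)=0$, then $\ip{s_i}{u(x)}\ge0$ for all $i\in I$, with
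equality only for the linearly independent points $s_1,\ldots,s_{d-1}$. So $I$
contributes $0$. If $\eps(x)=1$, take $i\in I\setminus J$. For a small $c>0$, the
point $s_d+cs_i$ lies in the span of $s_1,\ldots,s_{d-1}$. It is close to
$s_d(x^\circ)$, so its coefficients in this basis are negative, and $I$ contributes
$1$. Thus $\binom{m_g}{k-d}$ sets contribute $\eps(x)$. In the same way, the
$\binom{n-d-m_g}{k-d}$ sets on the negative side contribute $1-\eps(x)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:law}]
By Lemma~\ref{lem:jump}, the value $F_{\eps\eps'}$ of $F$ at a regular point near
$x^\circ$ depends only on $(\eps,\eps')$. By~\eqref{eq:groups},
\begin{equation}\label{eq:mixed}
F_{11}-F_{10}-F_{01}+F_{00}=2\sum_{g\in\mathcal G}\Delta_g\Delta_g'
=4\sum_{g\in\mathcal H_0}\chi(m_g)\chi(m_g').
\end{equation}
The positive relation on $J'$ shows that $s_{d+1}(x^\circ)$ and $s_{d+2}(x^\circ)$
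lie on opposite sides of $u^\perp$. Likewise, $s_{d-1}(x^\circ)$ and $s_d(x^\circ)$
lie on opposite sides of $u'^\perp$. Let $g\in\mathcal H_0$ and $i\ge d+3$.
By~\eqref{eq:tail}, the point $s_i(gx^\circ)$ is within a bounded distance of a
non-zero integer multiple of $\Lambda z$. For large $\Lambda$, its scalar products
with $u$ and $u'$ therefore have the same sign. Hence $m_g=m_g'$ for all
$g\in\mathcal H_0$, and $m_{\rm id}=n-d-1$. Since $1\le k-d\le n-d-1$ and
$n-d-1\ge2$,
\[
\chi(n-d-1)=\binom{n-d-1}{k-d}-\binom1{k-d}>0 .
\]
So~\eqref{eq:mixed} is positive, and $F$ is not constant on the regular points.

Suppose now that $M_{n,k}=\frac12\big(\binom nk-f(\xi_1,\ldots,\xi_n)\big)$ has the
same variance for all symmetric densities. Its mean is distribution-free, so there
is a constant $c$ with $\int F\,\dd\mu^{\otimes n}=c\,\mu(\R^d)^n$ for every finite
symmetric absolutely continuous measure $\mu$. Given a regular $x$, let $\mu_i$ be
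the uniform law on the union of two small balls of equal radius centred at
$\pm x_i$. Take $\mu=\sum t_i\mu_i$ with $t_i>0$ and compare the coefficients of
$t_1\cdots t_n$. As $F$ is $\mathcal G$-invariant and constant near $x$, this gives
$F(x)=c$ for every regular $x$, a contradiction.
\end{proof}

\end{document}
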